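\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\eS}{\mathcal{S}}
\newcommand{\Hr}{\mathcal{H}}
\DeclareMathOperator{\Hdim}{Hdim}
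\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\title{H\"older conjugacies and continuity of the Hausdorff dimension for Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Dang and Mehmeti: on the Poineau--Turchetti moduli space of Schottky groups over an arbitrary Banach ring, the Hausdorff dimension of the limit set is a continuous function. We show directly that the limit sets at two nearby points are homeomorphic through a map which is H\"older in both directions, with exponent close to~$1$.

Besides the classical coding of a limit set by infinite words, the argument rests only on the triangle inequality and on identities between $2\times 2$ determinants. It is the same at Archimedean and non-Archimedean points.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

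\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Schottky groups owe their place in geometry to two uniformization theorems: that of Koebe, for compact Riemann surfaces, and that of Mumford \cite{mumford}, for curves with split degenerate reduction over a non-Archimedean field. Poineau and Turchetti \cite{PT22} placed the groups occurring in both theorems in a single family. For any Banach ring $A$, they define a Berkovich space $\eS_{g,A}$ in which each point $x$ carries a complete valued field $\Hr(x)$ and a Schottky group $\Ga_x\subseteq \PGL_2(\Hr(x))$ of rank $g$, with limit set $\La_x\subseteq \bP^1(\Hr(x))$. The field changes with the point. When $A=\Z$, for instance, complex groups can converge to a non-Archimedean one.

The purpose of this paper is to give an elementary proof of the main result of Dang and Mehmeti \cite[Theorem 1]{DM}.

\begin{thmintro}[Theorem \ref{thm_continuity}] \label{intro_continuity}
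For every Banach ring $A$ and every $g\geqslant 1$, the Hausdorff dimension $\Hdim\La_x$ is a continuous function of $x\in\eS_{g,A}$, with values in $\R_{\geqslant 0}$.
\end{thmintro}

The proof in \cite{DM} reduces to $A=\Z$, and relies at Archimedean points on the complex theory (\cite{ruelle}, \cite{mcmullen}). Over a non-Archimedean field, it identifies the dimension with a critical exponent by means of \cite{DSU}. Near a non-Archimedean point, it then combines families of Schottky disks, uniform distortion bounds, Patterson--Sullivan measures and Perron--Frobenius theory to show that McMullen's eigenvalue algorithm converges uniformly.

Two other approaches have since been found for degenerations of Archimedean groups. Courtois and Guilloux \cite{CG} treat diverging sequences of Schottky groups in any dimension, by embedding them in the infinite dimensional hyperbolic space and extending Bowen's method to CAT$(-1)$ spaces. Li, Matheus, Pan and Tao \cite{LMPT} treat meromorphic families, with error terms, through the convergence of Selberg zeta functions to an Ihara zeta function. There is also an earlier theorem of Cavallucci \cite{cavallucci} on the continuity of critical exponents under equivariant Gromov--Hausdorff convergence, which rests on uniform orbit counting. Each of these works contains results that we do not recover.

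These proofs all pass through a second description of the dimension, as an exponent of growth or as the solution of an equation. We compare the limit sets themselves, and obtain the following stronger statement.

\begin{thmintro}[Theorem \ref{thm_holder}] \label{intro_holder}
Let $g\geqslant 2$, $x\in \eS_{g,A}$ and $\theta\in(0,1)$. For all $y$ in a neighborhood of $x$, the equivariant homeomorphism $\La_x\to\La_y$ and its inverse are both $\theta$-H\"older.
\end{thmintro}

The proof has two steps. Points of $\La_x$ are infinite reduced words in the generators. We first show that the distance between two of them is comparable to $N_x(w)^{-2}$, where $w$ is their longest common prefix and $N_x(w)$ is the normalized norm of the corresponding matrix. This concerns one group at a time, and we never need to know how the constants vary with $x$. We then cut $w$ into long blocks taken from a finite list. Near $x$, the norm of $w$ is the product of the norms of its blocks, up to a bounded factor per block. The norms of the blocks are continuous by the definition of the Berkovich topology, and Theorem \ref{intro_holder} follows.

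The only result we quote is the topological coding of the limit set of a single Schottky group (Theorem \ref{thm_coding}), which is also part of the background of \cite{DM}. No Poincar\'e series, measure or transfer matrix appears, and continuity over $\C$ is proved along with the rest.

The ideas we combine have well-known precedents. The first step is a matrix form of the shadow estimates for convex cocompact groups (\emph{cf.} \cite{sullivan}). The second uses a crude version of the \emph{avalanche principle} of Goldstein and Schlag \cite{GS}. Its geometric counterpart is the local-to-global principle for quasi-geodesics \cite[Chapter 3]{CDP}, which also plays a role in \cite{CG}. Oreg\'on-Reyes \cite{OR} explains the avalanche principle in terms of negative curvature, and Sampaio \cite{sampaio} proves it in strongly hyperbolic spaces by an induction of the kind we use. Finally, conjugacies with H\"older exponent close to $1$ are a classical way to prove continuity of dimensions, used for instance by Palis and Viana \cite{PV} for horseshoes. Our contribution is to observe that these ideas suffice for Theorem \ref{intro_continuity}, and to give them a form which is proved in a few lines over all valued fields at once.

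\subsection*{Structure of the manuscript}
In Section \ref{sect_fixed}, the field and the group are fixed, and we estimate distances in the limit set (Proposition \ref{prop_distances}). In Section \ref{sect_moduli}, we recall the definition of $\eS_{g,A}$ and isolate the one property of it that is needed. In Section \ref{sect_variation}, we prove Theorems \ref{intro_holder} and \ref{intro_continuity}, and note the consequence for degenerating complex families.

\section{Schottky groups over a fixed field} \label{sect_fixed}

Throughout this section, $(k,|\cdot|)$ is a complete valued field. It is thus either non-Archimedean, or one of $\R$, $\C$ with the absolute value $|\cdot|_\infty^{\varepsilon}$ for some $\varepsilon\in(0,1]$.

\subsection{The projective line and M\"obius transformations}

For a vector or a matrix over $k$, we denote by $\|\cdot\|$ the \emph{sum} of the absolute values of its entries. This norm is submultiplicative. If $p,q\in\bP^1(k)$ are represented by $\mathbf p,\mathbf q\in k^2$, set
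$$\sigma(p,q):=\frac{|\det(\mathbf p,\mathbf q)|}{\|\mathbf p\|\,\|\mathbf q\|}\in[0,1].$$
This is a metric on $\bP^1(k)$, as one sees by taking norms in Cramer's identity
\begin{equation} \label{eq_cramer}
\det(\mathbf p,\mathbf q)\,\mathbf e=\det(\mathbf e,\mathbf q)\,\mathbf p+\det(\mathbf p,\mathbf e)\,\mathbf q \qquad (\mathbf e\in k^2).
\end{equation}
Hausdorff dimensions and H\"older conditions will refer to $\sigma$.

\begin{rem} \label{rem_metric}
The spherical metric of $(k,|\cdot|)$ is given by the same formula, with $\|(a,b)\|$ replaced by $\max(|a|,|b|)$ if $k$ is non-Archimedean, and by $(|a|_\infty^2+|b|_\infty^2)^{\varepsilon/2}$ if $|\cdot|=|\cdot|_\infty^\varepsilon$. It lies between $\sigma$ and $4\sigma$, so our dimensions are those of \cite{DM}. In particular, the dimension for $|\cdot|_\infty^\varepsilon$ is the usual one divided by $\varepsilon$.
\end{rem}

\begin{defi}
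Let $\g\in\PGL_2(k)$ be represented by $M\in\GL_2(k)$, and $p\in\bP^1(k)$ by $\mathbf p\in k^2$. The \emph{norm of $\g$} and the \emph{norm of $\g$ at $p$} are
$$N(\g):=\frac{\|M\|}{|\det M|^{1/2}},\qquad N(\g,p):=\frac{\|M\mathbf p\|}{|\det M|^{1/2}\,\|\mathbf p\|}.$$
They do not depend on the representatives.
\end{defi}

\begin{lem} \label{lem_norm}
For all $\g,\g'\in\PGL_2(k)$ and $p,q\in\bP^1(k)$, one has:
\begin{enumerate}
\item[(i)] $N(\g^{-1})=N(\g)\geqslant 2$ and $N(\g\g')\leqslant N(\g)N(\g')$;
\item[(ii)] $N(\g,p)\leqslant N(\g)$ and $N(\g\g',p)=N(\g,\g'p)\,N(\g',p)$;
\item[(iii)] $\sigma(\g p,\g q)\,N(\g,p)\,N(\g,q)=\sigma(p,q)$;
\item[(iv)] $\sigma(p,q)\,N(\g)\leqslant N(\g,p)+N(\g,q)$.
\end{enumerate}
\end{lem}

\begin{proof}
The adjugate $\adj M$ represents $\g^{-1}$ and has the same norm and determinant as $M$. Moreover, $|\det M|$ is at most the product of the norms of the two columns of $M$, hence at most $\|M\|^2/4$. The rest of (i) and (ii) is immediate from the definitions and submultiplicativity, and (iii) is the identity $\det(M\mathbf p,M\mathbf q)=\det M\cdot\det(\mathbf p,\mathbf q)$.

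For (iv), apply $M$ to \eqref{eq_cramer}, take norms, and sum over the two vectors $\mathbf e$ of the standard basis. This gives $|\det(\mathbf p,\mathbf q)|\,\|M\|\leqslant\|\mathbf q\|\,\|M\mathbf p\|+\|\mathbf p\|\,\|M\mathbf q\|$, as required.
\end{proof}

\subsection{Limit set and reduced words}

We follow the terminology of \cite[\S~II.3]{PT21}. An element of $\PGL_2(k)$ is \emph{loxodromic} if the two eigenvalues of a representative have distinct absolute values. A \emph{Schottky group of rank $g$} is a subgroup $\Ga\subseteq\PGL_2(k)$ which is free of rank $g$, consists of loxodromic elements apart from the identity, and acts freely and properly on some non-empty connected invariant open subset of the Berkovich line $\bP^{1,\an}_k$. Its \emph{limit set} $\La_\Ga$, on which the orbits accumulate, is a compact subset of $\bP^1(k)$. It has two points when $g=1$.

Let $g\geqslant 2$, and let $F$ be the free group on $g$ generators. The generators and their inverses are called \emph{letters}. We view elements $w\in F$ as reduced words, and write $l(w)$ for their length. Let $\partial F$ be the compact space of infinite reduced words $a_1a_2\cdots$, with the product topology. The group $F$ acts on it by concatenation followed by cancellation. For distinct $\xi,\eta\in\partial F$, we denote by $\xi\wedge\eta\in F$ their longest common prefix.

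The following description of the limit set is classical.

\begin{thm} \label{thm_coding}
Let $F$ act on $\bP^1(k)$ through an isomorphism onto a Schottky group $\Ga$. Then there is an $F$-equivariant homeomorphism $\partial F\to\La_\Ga$.
\end{thm}

Here is where to find it. Automorphisms of $F$ extend to homeomorphisms of its boundary $\partial F$, so the statement does not depend on the basis of $\Ga$. For a suitable basis, there are pairwise disjoint closed sets $D_a$, indexed by the letters, such that $a$ maps the complement of $D_{a^{-1}}$ into the interior of $D_a$. The word $a_1a_2\cdots$ is then sent to the unique point of $\bigcap_n a_1\cdots a_{n-1}D_{a_n}$. When $k$ is non-Archimedean, the $D_a$ are disks provided by a theorem of Gerritzen; see \cite[\S~II.3]{PT21}, in particular Theorem II.3.26, Lemma II.3.6 and Corollary II.3.13 there, or \cite[Chapter I]{GvdP}. When $k$ is Archimedean, they are Jordan domains in $\bP^1(\C)$ provided by a theorem of Maskit \cite{maskit}. The group is then geometrically finite without parabolic elements, and the statement is a special case of the main theorem of \cite{floyd}.

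The sets $D_a$ will play no further role.

\subsection{Distances in the limit set}

Let $\Ga$ be as in Theorem \ref{thm_coding}. We identify $F$ with $\Ga$ and $\partial F$ with $\La_\Ga$.

\begin{prop} \label{prop_distances}
There exists $c\in(0,1)$ such that:
\begin{enumerate}
\item[(a)] $c\,N(\xi\wedge\eta)^{-2}\leqslant\sigma(\xi,\eta)\leqslant c^{-1}N(\xi\wedge\eta)^{-2}$ for all distinct $\xi,\eta\in\partial F$;
\item[(b)] $N(uv)>2c\,N(u)N(v)$ for all $u,v\in F$ such that the concatenation $uv$ is reduced.
\end{enumerate}
Moreover, $N(w)\to+\infty$ as $l(w)\to+\infty$.
\end{prop}

\begin{proof}
The first letter divides $\La_\Ga$ into $2g$ disjoint compact sets. Hence there is $r\in(0,1]$ such that infinite words with different first letters are at distance at least $r$. We claim that for $w\in F$ and $\xi\in\partial F$,
\begin{equation} \label{eq_key}
N(w,\xi)\geqslant\frac{r^2}{2}\,N(w)\qquad\text{whenever $w\xi$ is reduced.}
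\end{equation}
If $w$ is empty, this reads $1\geqslant r^2$. Otherwise, choose $\eta_1,\eta_2\in\partial F$ such that $\eta_1$, $\eta_2$ and $w$ begin with three different letters. The word $w^{-1}\eta_i$ is reduced. It begins with the inverse of the last letter of $w$, while $\xi$ does not. Since $N(w,w^{-1}\eta_i)=N(w^{-1},\eta_i)^{-1}$ by Lemma \ref{lem_norm} (ii), part (iii) of that lemma gives
$$\frac{N(w,\xi)}{N(w^{-1},\eta_i)}=\frac{\sigma(\xi,w^{-1}\eta_i)}{\sigma(w\xi,\eta_i)}\geqslant r\qquad(i=1,2).$$
Using parts (iv) and (i), we obtain
$$2N(w,\xi)\geqslant r\big(N(w^{-1},\eta_1)+N(w^{-1},\eta_2)\big)\geqslant r\,\sigma(\eta_1,\eta_2)\,N(w^{-1})\geqslant r^2N(w),$$
which proves \eqref{eq_key}. Set $c:=r^4/12$, so that $(r^2/2)^2=3c$.

For (a), write $\xi=w\xi'$ and $\eta=w\eta'$ with $w=\xi\wedge\eta$. Then $r\leqslant\sigma(\xi',\eta')\leqslant1$, and
$$\sigma(\xi,\eta)=\frac{\sigma(\xi',\eta')}{N(w,\xi')\,N(w,\eta')}.$$
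By \eqref{eq_key}, the denominator lies between $3c\,N(w)^2$ and $N(w)^2$, and (a) follows.

For (b), choose $\xi\in\partial F$ such that $uv\xi$ is reduced. Then, by \eqref{eq_key},
$$N(uv)\geqslant N(uv,\xi)=N(u,v\xi)\,N(v,\xi)\geqslant3c\,N(u)N(v).$$

Finally, every $w\in F$ is of the form $\xi\wedge\eta$, and then $N(w)^2\geqslant c/\sigma(\xi,\eta)$ by (a). As the map $\partial F\to\La_\Ga$ is uniformly continuous, $\sigma(\xi,\eta)\to0$ when $l(\xi\wedge\eta)\to+\infty$.
\end{proof}

\section{Moduli space of Schottky groups over a Banach ring} \label{sect_moduli}

We recall the construction of \cite[\S~4]{PT22}. Only the underlying topological space will be used.

Let $A$ be a Banach ring. A point $x$ of the Berkovich space $\Af_A^{n,\an}$ is a multiplicative semi-norm $|\cdot|_x$ on $A[T_1,\dots,T_n]$ which is bounded on $A$ by the norm of $A$ (\emph{cf.} \cite[\S~1.5]{berkovich}). The topology is generated by the functions $x\mapsto|f|_x$, where $f$ is a polynomial. Dividing by the kernel of $|\cdot|_x$, passing to fractions and completing, one gets a complete valued field $\Hr(x)$. The image $f(x)$ of $f$ in this field satisfies $|f(x)|=|f|_x$.

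For $g\geqslant2$, take $n=3g-3$, and name the variables $X_3,\dots,X_g$, $X_2',\dots,X_g'$, $Y_1,\dots,Y_g$. For $g=1$, take the single variable $Y_1$. Put $X_1:=0$, $X_1':=\infty$ and $X_2:=1$. The transformation with attracting point $X_i$, repelling point $X_i'$ and multiplier $Y_i$ is represented by
$$M_i:=B_i\begin{pmatrix}1&0\\0&Y_i\end{pmatrix}\adj B_i,\qquad\text{where}\quad B_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad B_i:=\begin{pmatrix}X_i&X_i'\\1&1\end{pmatrix}\ \text{ for } 2\leqslant i\leqslant g.$$

\begin{defi}
The space $\eS_{g,A}\subseteq\Af^{n,\an}_A$ consists of the points $x$ at which the $2g$ fixed points $X_i(x),X_i'(x)$ are distinct, $0<|Y_i|_x<1$ for all $i$, and $M_1(x),\dots,M_g(x)$ form a basis of a Schottky group $\Ga_x\subseteq\PGL_2(\Hr(x))$. We write $\La_x$ for the limit set of $\Ga_x$.
\end{defi}

For $g\geqslant2$, this space is an instance of the following notion.

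\begin{defi} \label{defi_family}
Let $S$ be a topological space. Suppose given, for each $x\in S$, a complete valued field $k_x$ and an isomorphism $\varphi_x$ from $F$ onto a Schottky group $\Ga_x\subseteq\PGL_2(k_x)$. We call this a \emph{continuous family} if, for each $w\in F$, the function $x\mapsto N_x(w):=N(\varphi_x(w))$ is continuous on $S$.
\end{defi}

\begin{lem} \label{lem_family}
For $g\geqslant 2$, the groups $\Ga_x$ with their bases $(M_i(x))_i$ form a continuous family over $\eS_{g,A}$.
\end{lem}

\begin{proof}
In the word $w$, replace the $i$-th generator by $M_i$ and its inverse by $\adj M_i$. The product is a matrix $W$ with polynomial entries such that $W(x)$ represents $\varphi_x(w)$ for every $x\in\eS_{g,A}$. Thus $|\det W|_x\neq0$, and $N_x(w)=|\det W|_x^{-1/2}\sum_{i,j}|W_{ij}|_x$ is continuous in $x$.
\end{proof}

\section{Variation of the limit set} \label{sect_variation}

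In a continuous family, a small neighborhood controls the norms of finitely many words. In this section we extend that control to all words, and deduce the main theorems.

\subsection{Norms of long products}

Let $k$ be any complete valued field. We start with an inequality of Ptolemy type.

\begin{lem} \label{lem_ptolemy}
For all $\alpha,\beta,\g\in\PGL_2(k)$, one has
$$N(\alpha\beta)\,N(\beta\g)\leqslant N(\alpha\beta\g)\,N(\beta)+N(\alpha)\,N(\g).$$
\end{lem}

\begin{proof}
Let $P,Q,R$ be matrices representing $\alpha,\beta,\g$. For $i,j,m,n\in\{1,2\}$,
$$(PQ)_{ij}(QR)_{mn}-(PQR)_{in}Q_{mj}=\sum_{a,b}P_{ia}\,(Q_{aj}Q_{mb}-Q_{ab}Q_{mj})\,R_{bn}=\pm\det Q\cdot P_{i,3-m}\,R_{3-j,n},$$
because the bracket vanishes when $a=m$ or $b=j$. Applying the triangle inequality and summing over $i,j,m,n$, we get
$$\|PQ\|\,\|QR\|\leqslant\|PQR\|\,\|Q\|+|\det Q|\,\|P\|\,\|R\|.$$
It remains to divide by $|\det P|^{1/2}\,|\det Q|\,|\det R|^{1/2}$.
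\end{proof}

Here is the form of the avalanche principle that we need. Its constants do not depend on~$k$.

\begin{lem} \label{lem_avalanche}
Let $c>0$, and let $\g_1,\dots,\g_n\in\PGL_2(k)$ satisfy
$$c\,N(\g_i)\geqslant1\quad(1\leqslant i\leqslant n),\qquad N(\g_i\g_{i+1})\geqslant2c\,N(\g_i)N(\g_{i+1})\quad(1\leqslant i<n).$$
Then $N(\g_1\cdots\g_n)\geqslant c^{\,n-1}N(\g_1)\cdots N(\g_n)$.
\end{lem}

\begin{proof}
Set $\pi_i:=\g_1\cdots\g_i$. It suffices to show that $N(\pi_{i+1})\geqslant c\,N(\pi_i)N(\g_{i+1})$ for $1\leqslant i<n$. This holds for $i=1$ by assumption. For $i\geqslant2$, the same inequality for $i-1$ gives
$$N(\pi_{i-1})\leqslant\frac{N(\pi_i)}{c\,N(\g_i)}\leqslant c\,N(\pi_i)N(\g_i).$$
Lemma \ref{lem_ptolemy}, applied to $\pi_{i-1},\g_i,\g_{i+1}$, then yields
$$N(\pi_{i+1})N(\g_i)\geqslant N(\pi_i)N(\g_i\g_{i+1})-N(\pi_{i-1})N(\g_{i+1})\geqslant(2c-c)\,N(\pi_i)N(\g_i)N(\g_{i+1}),$$
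which completes the induction.
\end{proof}

\subsection{Continuity of the Hausdorff dimension}

Given a continuous family, we use Theorem \ref{thm_coding} to identify each limit set $\La_x$ with $\partial F$. We denote by $\sigma_x$ the resulting metric on $\partial F$.

\begin{thm} \label{thm_holder}
Let $(\Ga_x)_{x\in S}$ be a continuous family of Schottky groups of rank $g\geqslant2$. Let $x\in S$ and $\theta\in(0,1)$. There is a neighborhood $V$ of $x$ such that for each $y\in V$, there exists $C>0$ with
\begin{equation} \label{eq_holder}
\sigma_y\leqslant C\,\sigma_x^{\theta}\qquad\text{and}\qquad\sigma_x\leqslant C\,\sigma_y^{\theta}.
\end{equation}
Moreover, $\Hdim\La_x$ is finite.
\end{thm}

\begin{proof}
Let $c\in(0,1)$ be the constant of Proposition \ref{prop_distances} for the group $\Ga_x$. By the last assertion of that proposition, there is $m\geqslant1$ such that $c\,N_x(u)>N_x(u)^\theta$ whenever $l(u)\geqslant m$. Call a reduced word $u$ a \emph{block} if $m\leqslant l(u)<2m$. Let $V$ be the set of $y\in S$ such that
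\begin{equation} \label{eq_V}
c\,N_y(u)>N_x(u)^\theta,\qquad c\,N_x(u)>N_y(u)^\theta,\qquad N_y(uv)>2c\,N_y(u)N_y(v)
\end{equation}
for every block $u$, and every block $v$ such that $uv$ is reduced. These are finitely many strict inequalities between continuous functions of $y$. They hold at $y=x$, by the choice of $m$ and by Proposition \ref{prop_distances} (b). Hence $V$ is an open neighborhood of $x$.

Let $y\in V$. Any reduced word $w$ with $l(w)\geqslant m$ can be cut into consecutive blocks, $w=u_1\cdots u_n$. By the first and third inequalities of \eqref{eq_V}, Lemma \ref{lem_avalanche} applies to the $\varphi_y(u_i)$ over the field $k_y$. Together with the submultiplicativity of $N_x$, it gives
\begin{equation} \label{eq_comparison}
N_y(w)\geqslant\prod_{i=1}^n\big(c\,N_y(u_i)\big)\geqslant\prod_{i=1}^nN_x(u_i)^\theta\geqslant N_x(w)^\theta.
\end{equation}
As $x\in V$, Lemma \ref{lem_avalanche} also applies to the $\varphi_x(u_i)$, and the second inequality of \eqref{eq_V} gives in the same way $N_x(w)\geqslant N_y(w)^\theta$.

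Only finitely many words have length less than $m$, so the ratios $N_x^\theta/N_y$ and $N_y^\theta/N_x$ are bounded on $F$. Proposition \ref{prop_distances} (a), applied to $\Ga_x$ and to $\Ga_y$, each with its own constant, now gives \eqref{eq_holder}.

For the last assertion, take $y=x$ in \eqref{eq_comparison}. Since $N_x(u_i)\geqslant2$ and $n\geqslant l(w)/(2m)$, we get $N_x(w)^2\geqslant2^{\theta l(w)/m}$. For $j\geqslant m$, the prefixes of length $j$ therefore divide $\La_x$ into at most $(2g)^j$ sets of diameter at most $c^{-1}2^{-\theta j/m}$. Hence $\Hdim\La_x\leqslant\frac{m}{\theta}\log_2(2g)$.
\end{proof}

\begin{thm} \label{thm_continuity}
In any continuous family of Schottky groups, the function $x\mapsto\Hdim\La_x$ is finite and continuous. The same holds on $\eS_{g,A}$, for every Banach ring $A$ and every $g\geqslant1$.
\end{thm}

\begin{proof}
Let $x$, $\theta$ and $V$ be as in Theorem \ref{thm_holder}, and let $y\in V$. By \eqref{eq_holder}, a set of diameter $\delta$ for one of the metrics $\sigma_x,\sigma_y$ has diameter at most $C\delta^\theta$ for the other. So if the $s$-dimensional Hausdorff measure of $\partial F$ vanishes for one of them, the $(s/\theta)$-dimensional measure vanishes for the other. Thus
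$$\theta\,\Hdim\La_x\leqslant\Hdim\La_y\leqslant\theta^{-1}\Hdim\La_x\qquad\text{for all }y\in V.$$
As $\Hdim\La_x$ is finite and $\theta$ is arbitrarily close to $1$, the dimension is continuous at $x$.

By Lemma \ref{lem_family}, this applies to $\eS_{g,A}$ when $g\geqslant2$. When $g=1$, every limit set has two points and the function is identically zero.
\end{proof}

\begin{rem}
The constant $C$ in \eqref{eq_holder} is allowed to depend on $y$, since the Hausdorff dimension does not see it. This is why we need neither Schottky disks varying in families nor uniform distortion estimates.
\end{rem}

\subsection{Degenerating complex families}

We end with the asymptotic formula which Dang and Mehmeti deduce from Theorem \ref{intro_continuity} in \cite[Theorem 3]{DM}, where one also finds explicit conditions ensuring the hypotheses below. We endow $\C((z))$ with the absolute value $|f|_0:=e^{-\ord_0f}$.

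\begin{cor}
Let $g\geqslant 2$, and let $M_1,\dots,M_g$ be $2\times2$ matrices of functions meromorphic near $0\in\C$. Assume that they define a basis of a Schottky group over $\C((z))$, and that their values at each small $z\neq0$ define a basis of a Schottky group over $(\C,|\cdot|_\infty)$. Let $s_0$ and $s(z)$ be the Hausdorff dimensions of the respective limit sets. Then
$$\lim_{z\to0}\ s(z)\,\log\frac1{|z|_\infty}=s_0.$$
\end{cor}

\begin{proof}
Let $S$ be a small disk centered at $0$, of radius less than $1/e$. Put $k_0:=\C((z))$, and for $z\neq0$ put $k_z:=(\C,|\cdot|_\infty^{\varepsilon(z)})$, where $\varepsilon(z):=1/\log(1/|z|_\infty)$. For every $f$ meromorphic near $0$, one has $|f(z)|_\infty^{\varepsilon(z)}\to|f|_0$ as $z\to0$. As in Lemma \ref{lem_family}, the given groups therefore form a continuous family over $S$. By Remark \ref{rem_metric}, the dimension at $z\neq0$ is $s(z)/\varepsilon(z)$, and we conclude by Theorem \ref{thm_continuity}.
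\end{proof}

\end{document}
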